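\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Smooth Lyapunov 1-forms by averaging]{Smooth Lyapunov 1-forms by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Farber, Kappeler, Latschev and
Zehnder on the existence of a smooth Lyapunov 1-form in a given class $\xi\in H^1(M;\R)$.
Both the form and the smooth Lyapunov function needed to construct it are obtained by
integrating along the flow for a finite time.
\end{abstract}
\maketitle

\sloppy

\section{Introduction}

By a theorem of C.~Conley \cite{Co}, every flow on a compact metric space has a Lyapunov
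function, which strictly decreases along the orbits outside the chain recurrent set $R$.
Such a function cannot detect the motion inside $R$. A closed 1-form can, and this
is the purpose of the {\it Lyapunov 1-forms} introduced by M.~Farber \cite{Fa}.

Farber, Kappeler, Latschev and Zehnder studied the existence of these forms for continuous
flows in \cite{FKLZ1} and for smooth flows in \cite{FKLZ2}. The main result of \cite{FKLZ2},
Theorem \ref{main} below, gives criteria in terms of almost closed orbits and in terms of
S.~Schwartzman's asymptotic cycles \cite{Sc}. Its proof uses three results of \cite{FKLZ1},
the ergodic theorem, the approximation of invariant measures by those of quasi-regular
points, and the Hahn--Banach theorem. It also needs a smooth version of Conley's theorem,
which is deduced there from the theory of attractor-repeller pairs and a construction of
Robbin and Salamon \cite{RS}.

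J.~Latschev \cite{La} recovered one of the equivalences from his theory of relative structure
cycles, which also rests on the Hahn--Banach theorem, and F.~Valencia \cite{Va} adapted the
original argument to orbifolds. T.~Marty \cite{Ma} constructs equivariant Lyapunov maps
under a different hypothesis, which concerns all periodic pseudo-orbits. For other
treatments of smooth Lyapunov functions see \cite{FP} and \cite{BS}.

In the present paper we prove the whole of Theorem \ref{main}, including the smooth Conley
theorem, without any of the ingredients just listed. The only fact about measures that we
need is the weak$^\ast$ compactness of the probability measures on a compact metric space.
The proof rests on two observations. First, represent $\xi$ by a form $\omega$ which
vanishes near the part $R_\xi$ of $R$. Counting returns shows that, for a single time $\tau$,
the integral of $\omega$ along any orbit segment of duration $\tau$ in $R-R_\xi$ is at most $-1$.
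This proves at once that $R-R_\xi$ is closed and that the time average of $\omega$ is
negative along the flow on this set. Second, a cut-off function for the set of points reached
by chains from a given point takes only the values $0$ and $1$ on $R$. Its time average is
therefore a smooth, non-increasing function which is critical on $R$, and no smoothing is
required.

The individual devices are old. Averaging along the flow is the classical way to produce
cross sections, see D.~Fried \cite{Fr} and the account in the introduction of \cite{Ma}.
Faure and Sj\"ostrand \cite{FS} average a cut-off function for an attractor-repeller pair.
The invariant measure below is built as by Krylov and Bogolyubov \cite{KB}. Our estimate
(\ref{key}) is a weak form of Lemma 6 of \cite{FKLZ1}, and cutting orbits into almost closed
pieces is a familiar idea, cf.\ \cite{Ma}. The sets reached by chains and the summation of
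countably many functions go back to Conley \cite{Co}, and the final addition of a large
multiple of $dL$ is taken from \cite{FKLZ2}. Our contribution is to combine these devices
into a proof which needs nothing else.

\section{Definition}

Throughout, $M$ is a closed smooth manifold, $V$ is a smooth vector field on $M$, and $\Phi$ is
its flow. We write $x\cdot t=\Phi_t(x)$.

\begin{definition}[\cite{FKLZ2}]
Let $Y\subset M$ be closed and invariant. A Lyapunov 1-form for $(\Phi,Y)$ is a smooth closed
1-form $\omega$ on $M$ such that
\begin{enumerate}
\item[{\rm ($\Lambda$1)}] $\omega(V)<0$ on $M-Y$;
\item[{\rm ($\Lambda$2)}] on some open neighborhood of $Y$ one has $\omega=df$, where $f$ is smooth
and $df$ vanishes at each point of $Y$.
\end{enumerate}
\end{definition}

\section{Time integrals and asymptotic cycles}

For a continuous function $u:M\to\R$ put
$$S_tu(x)=\int_0^t u(x\cdot s)\,ds .$$
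Then $S_{s+t}u(x)=S_su(x)+S_tu(x\cdot s)$. If $u$ is smooth, then $S_tu(x)$ is smooth in
$(x,t)$, and differentiating $S_tu(x\cdot r)=\int_r^{r+t}u(x\cdot s)\,ds$ at $r=0$ gives
\begin{equation}\label{basic}
V(S_tu)=u\circ\Phi_t-u .
\end{equation}

By an {\it invariant measure} we mean a finite positive Borel measure $\mu$ on $M$ preserved by
$\Phi$. Its {\it asymptotic cycle} $\A_\mu\in H_1(M;\R)$ is determined by
$$\langle[\omega],\A_\mu\rangle=\int_M\omega(V)\,d\mu$$
for all closed 1-forms $\omega$, see \cite{Sc}. The integral depends only on the class
$[\omega]$, because $\int V(f)\,d\mu$ is the derivative at $s=0$ of the constant
function $s\mapsto\int f\circ\Phi_s\,d\mu$.

\section{Chain-recurrent set $R_\xi$}\label{chains}

Let $d$ be the distance of a Riemannian metric, and let $\delta>0$, $T>1$. A
{\it $(\delta,T)$-chain from $x$ to $y$} consists of points $x=x_0,\dots,x_n=y$, with $n\ge1$,
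and times $t_i\ge T$ such that $d(x_{i-1}\cdot t_i,x_i)<\delta$ for $1\le i\le n$. A point
belongs to the {\it chain recurrent set} $R$ if, for all $\delta$ and $T$, some
$(\delta,T)$-chain leads from it back to itself.

For $\xi\in H^1(M;\R)$, lift the flow and the metric to the covering of $M$ defined by the
kernel of the period homomorphism of $\xi$. Following \cite{FKLZ1}, let $R_\xi\subset M$ be the
projection of the chain recurrent set of the lifted flow, and let
$$C_\xi=R-R_\xi .$$
These sets do not depend on the metric. We use the standard facts that $R$ and $R_\xi$ are
closed and invariant and that $R_\xi\subset R$.\footnote{Both on $M$ and on the covering,
each $\Phi_s$ is Lipschitz and so takes chains to chains, which gives invariance. If $y$ is close
to $x$, a $(\delta,2T)$-chain from $y$ to $y$ becomes a $(2\delta,T)$-chain from $x$ to $x$ on
replacing its ends by $x$ and inserting $y\cdot T$ as its second point, which gives closedness.
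The chain recurrent set of the covering is preserved by deck transformations, so its projection
is closed. The projection lies in $R$ because chains project to chains.}
In particular $C_\xi$ is invariant.

A {\it $(\delta,T)$-cycle} is a pair $(x,t)$ with $t>T$ and $d(x,x\cdot t)<\delta$. When we speak of
cycles, $\delta$ is smaller than the injectivity radius. The orbit from $x$ to $x\cdot t$, closed
up by the shortest geodesic, then has a homology class $z\in H_1(M;\Z)$, called the
{\it class of the cycle}. If $\omega$ is a closed 1-form representing $\xi$, with supremum norm
$\|\omega\|$, and $h=\omega(V)$, then the integral of $\omega$ along the orbit is $S_th(x)$, and hence
\begin{equation}\label{close}
|\langle\xi,z\rangle-S_th(x)|\le\delta\|\omega\| .
\end{equation}

\section{Theorem}

\begin{theorem}[Farber, Kappeler, Latschev, Zehnder \cite{FKLZ2}]\label{main}
Suppose that $\xi\in H^1(M;\R)$ restricts to zero in the \v Cech cohomology
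$\check H^1(R_\xi;\R)$. Then the following four conditions are equivalent.

{\rm (I)}. The set $C_\xi$ is closed, and $\xi$ contains a smooth Lyapunov 1-form for
$(\Phi,R_\xi)$.

{\rm (II)}. For every Riemannian metric there are $\delta>0$ and $T>1$ such that
$\langle\xi,z\rangle\le-1$ whenever $z$ is the class of a $(\delta,T)$-cycle $(x,t)$ with
$x\in C_\xi$.

{\rm (III)}. The set $C_\xi$ is closed, and there is $\eta>0$ such that
$\langle\xi,\A_\mu\rangle\le-\eta\,\mu(C_\xi)$ for every invariant measure $\mu$.

{\rm (IV)}. The set $C_\xi$ is closed, and $\langle\xi,\A_\mu\rangle<0$ for every invariant
measure $\mu$ with $\mu(C_\xi)>0$.
\end{theorem}

The case $\xi=0$ is the smooth form of Conley's theorem.

\begin{prop}\label{conley}
There is a smooth function $L:M\to\R$ such that $V(L)<0$ on $M-R$ and $dL=0$ at each point
of $R$.
\end{prop}

We prove Proposition \ref{conley} directly in the appendix, and use it in the last step of the
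next section.

\section{Proof of Theorem \ref{main}}

The group $\check H^1(R_\xi;\R)$ is the direct limit of the groups $H^1(W;\R)$ over the open sets
$W\supset R_\xi$, see \cite{Sp}, Chapter 6. Hence any representative of $\xi$ equals $df$
near $R_\xi$ for some smooth $f$, which we cut off to a smooth function on $M$. Subtracting $df$,
we obtain a closed 1-form $\omega$ in the class $\xi$ which vanishes on an open set
$W\supset R_\xi$. Fix this form and put $h=\omega(V)$. We show
(I) $\Rightarrow$ (III) $\Rightarrow$ (IV) $\Rightarrow$ (II) $\Rightarrow$ (I).

\medskip
(I) $\Rightarrow$ (III). If $\omega'$ is the given Lyapunov 1-form, then $\omega'(V)\le0$ on $M$, and
$\omega'(V)\le-\eta$ on the compact set $C_\xi$ for some $\eta>0$. Integrate with respect to $\mu$.

\medskip
(III) $\Rightarrow$ (IV). This is immediate.

\medskip
(IV) $\Rightarrow$ (II). Suppose that (II) fails for some metric, and fix a small $\delta>0$. By
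(\ref{close}) there are $x_n\in C_\xi$ and $t_n\to\infty$ with $S_{t_n}h(x_n)>-1-\delta\|\omega\|$.
The formula
$$\int u\,d\mu_n=\frac1{t_n}S_{t_n}u(x_n)$$
defines probability measures $\mu_n$ on the compact invariant set $C_\xi$, and a subsequence
converges weak$^\ast$ to a probability measure $\mu$ on $C_\xi$. This measure is invariant,
since $|\int(u\circ\Phi_s-u)\,d\mu_n|\le 2|s|\max|u|/t_n\to0$ for all continuous $u$ and all $s$.
But $\langle\xi,\A_\mu\rangle=\int h\,d\mu\ge0$, contrary to (IV).

\medskip
(II) $\Rightarrow$ (I). {\it Step 1. There is $\tau>0$ such that}
\begin{equation}\label{key}
S_\tau h\le-1\quad\mbox{on}\quad C_\xi .
\end{equation}

Take $\delta$ and $T$ from (II), and decrease $\delta$ so that $\delta\|\omega\|\le1/2$. Partition $M$
into finitely many sets of diameter less than $\delta$, which we call cells, and let $N$ be their
number. Put $a=2T$ and $b=a\max|h|$. For $x\in C_\xi$ write
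$$x_k=x\cdot ka,\qquad F_k=S_{ka}h(x)\qquad(k=0,1,2,\dots).$$
Then $F_0=0$ and $F_{k+1}\le F_k+b$. If $j<k$ and $x_j,x_k$ lie in the same cell, then
$(x_j,(k-j)a)$ is a $(\delta,T)$-cycle, so (II) and (\ref{close}) give
\begin{equation}\label{drop}
F_k-F_j=S_{(k-j)a}h(x_j)\le-1/2 .
\end{equation}
Thus $\max(F_0,\dots,F_k)$ can increase with $k$ only when $x_k$ lies in a cell not visited before.
This happens at most $N$ times, and each increase is at most $b$. Hence $F_k\le Nb$ for all $k$.
Applying this bound to the starting point $x_j\in C_\xi$ we get
\begin{equation}\label{rise}
F_k-F_j\le Nb\qquad(0\le j\le k).
\end{equation}

Now fix an integer $m\ge4Nb+2$. Some cell is visited at least $m+1$ times by the sequence
$x_0,\dots,x_{Nm}$. Let $i$ and $j$ be the first and the last of these visits. By (\ref{drop}) and
(\ref{rise}),
$$F_{Nm}=(F_i-F_0)+(F_j-F_i)+(F_{Nm}-F_j)\le Nb-\frac m2+Nb\le-1 .$$
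So (\ref{key}) holds with $\tau=Nma$, which does not depend on $x$.

\smallskip
{\it Step 2. The set $C_\xi$ is closed.} The function $h$ vanishes on the invariant set $R_\xi$, and
therefore so does $S_\tau h$. By (\ref{key}), $C_\xi$ is the intersection of the closed sets $R$ and
$\{S_\tau h\le-1\}$.

\smallskip
{\it Step 3. The Lyapunov 1-form.} Put
$$g=\frac1\tau\int_0^\tau S_th\,dt,\qquad \omega_1=\omega+dg .$$
(By Cartan's formula, $\omega_1$ is the average of the forms $\Phi_t^\ast\omega$ over $0\le t\le\tau$.)
From (\ref{basic}) we obtain
$$\omega_1(V)=h+\frac1\tau\int_0^\tau(h\circ\Phi_t-h)\,dt=\frac1\tau S_\tau h ,$$
which is negative on $C_\xi$. Moreover $\omega$ and $g$, and hence $\omega_1$, vanish on the open
neighborhood $U=\{x;\ x\cdot[0,\tau]\subset W\}$ of $R_\xi$. Consequently the compact set
$$K=\{x\in M-U;\ \omega_1(V)(x)\ge0\}$$
misses $R=R_\xi\cup C_\xi$. Let $L$ be as in Proposition \ref{conley}. Since $V(L)<0$ on $K$, for
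large $\lambda>0$ the closed 1-form
$$\omega_2=\omega_1+\lambda\,dL ,$$
which represents $\xi$, satisfies $\omega_2(V)<0$ on $K$. The same inequality holds outside $K\cup U$,
where $\omega_1(V)<0$ and $V(L)\le0$. On $U$ we have $\omega_2=d(\lambda L)$. This gives ($\Lambda$2).
It also gives $\omega_2(V)<0$ on $U-R_\xi$: the set $U$ misses $C_\xi$, since $\omega_1$ vanishes on $U$,
so $U-R_\xi\subset M-R$. Thus ($\Lambda$1) holds too, and the proof is complete. \qed

\medskip
The argument shows a little more. Theorem \ref{main} remains true when $R_\xi$ and $C_\xi$ are replaced by
$Y$ and $R-Y$, where $Y\subset R$ is any closed invariant set with $\xi|_Y=0$.

\section*{Appendix: Proof of Proposition \ref{conley}}

Let $p\in M-R$. We first construct a smooth function $f_p$ with
$$V(f_p)\le0\ \mbox{ on } M,\qquad V(f_p)(p)=-1,\qquad df_p=0\ \mbox{ at each point of } R .$$
Choose $\delta$ and $T$ for which no $(\delta,T)$-chain leads from $p$ to $p$. Let $P$ be the set of
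end points of the $(\delta,T)$-chains starting at $p$, so that $p\notin P$, and put
$$A=(P\cup\{p\})\cdot T .$$
Every point at distance less than $\delta$ from $A$ lies in $P$, as we see by adding one step to a
chain. So $A$ and $M-P$ have disjoint closures, and there is a smooth function $u:M\to[0,1]$ equal to $0$
on $A$ and to $1$ on $M-P$. Define $f_p=S_Tu$. By (\ref{basic}),
$$V(f_p)(x)=u(x\cdot T)-u(x) .$$
This is nonpositive, because $u(x\cdot T)=0$ if $x\in P$ and $u(x)=1$ if $x\notin P$. At $x=p$ it
equals $-1$.

Next we check that $R\cap P\subset A$. Let $x\in R\cap P$. The point $y=x\cdot(-T)$ lies in $R$, so there
is a $(\delta,2T)$-chain from $y$ to $y$. Replacing its initial point by $y\cdot T=x$ and shortening its
first time by $T$, we get a $(\delta,T)$-chain from $x$ to $y$. As $x\in P$, it follows that $y\in P$,
and so $x=y\cdot T\in A$.

Hence $u$ takes on $R$ only its extreme values $0$ and $1$, and $du$ vanishes at each point of $R$.
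Since $R$ is invariant, so does $df_p=\int_0^T\Phi_s^\ast(du)\,ds$. Thus $f_p$ has the three properties.

The open sets $\{V(f_p)<0\}$ cover $M-R$, and countably many of them, corresponding to points
$p_1,p_2,\dots$, already do so. Choose $\varepsilon_n>0$ with $\varepsilon_n\|f_{p_n}\|_{C^n}\le2^{-n}$.
The series
$$L=\sum_n\varepsilon_nf_{p_n}$$
(read as $0$ if $R=M$) converges in every $C^k$-norm. Differentiating it term by term shows that
$V(L)<0$ on $M-R$ and $dL=0$ on $R$. \qed

\begin{thebibliography}{99}

\bibitem{BS} P. Bernard, S. Suhr, {\em Lyapounov functions of closed cone fields: from Conley theory to
time functions}, Comm. Math. Phys. \textbf{359} (2018), 467--498; arXiv:1512.08410.

\bibitem{Co} C. Conley, {\em Isolated invariant sets and the Morse index}, CBMS Regional Conference
Series in Mathematics, no. 38, AMS, 1978.

\bibitem{Fa} M. Farber, {\em Lusternik--Schnirelman theory and dynamics}, Contemp. Math. \textbf{316}
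(2002).

\bibitem{FKLZ1} M. Farber, T. Kappeler, J. Latschev, E. Zehnder, {\em Lyapunov 1-forms for flows},
Ergod. Th. \& Dynam. Sys. \textbf{24} (2004), 1451--1475; arXiv:math/0210473.

\bibitem{FKLZ2} M. Farber, T. Kappeler, J. Latschev, E. Zehnder, {\em Smooth Lyapunov 1-forms},
Enseign. Math. \textbf{50} (2004), 3--17; arXiv:math/0304137.

\bibitem{FP} A. Fathi, P. Pageault, {\em Smoothing Lyapunov functions}, Trans. Amer. Math. Soc.
\textbf{371} (2019), 1677--1700.

\bibitem{FS} F. Faure, J. Sj\"ostrand, {\em Upper bound on the density of Ruelle resonances for Anosov
flows}, Comm. Math. Phys. \textbf{308} (2011), 325--364; arXiv:1003.0513.

\bibitem{Fr} D. Fried, {\em The geometry of cross sections to flows}, Topology \textbf{21} (1982),
353--371.

\bibitem{KB} N. Krylov, N. Bogolyubov, {\em La th\'eorie g\'en\'erale de la mesure dans son application
\`a l'\'etude des syst\`emes dynamiques de la m\'ecanique non lin\'eaire}, Ann. of Math. \textbf{38}
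(1937), 65--113.

\bibitem{La} J. Latschev, {\em Relative structure cycles and the existence of smooth Lyapunov 1-forms
for flows}, arXiv:math/0402081.

\bibitem{Ma} T. Marty, {\em Partial section I: $\alpha$-recurrence and equivariant Lyapunov maps},
arXiv:2512.04994.

\bibitem{RS} J. Robbin, D. Salamon, {\em Lyapunov maps, simplicial complexes and the Stone functor},
Ergod. Th. \& Dynam. Sys. \textbf{12} (1992), 153--183.

\bibitem{Sc} S. Schwartzman, {\em Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{Sp} E. Spanier, {\em Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{Va} F. Valencia, {\em Lyapunov 1-forms on orbifolds}, arXiv:2512.01879.

\end{thebibliography}

\end{document}
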